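\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}

\title{Bounds on the number of edges in fault-tolerant spanners and emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}
\maketitle

\begin{abstract}
We show that every weighted $n$-vertex graph has a $(2k-1)$-spanner with at most $18k^2f^{1-1/k}n^{1+1/k}$ edges that tolerates the failure of $f$ edges at every vertex. The previous bound was exponential in $k$. For fixed $k\geq 3$ and $f\geq\log n$, we also construct $(2k-1)$-emulators with $O(f^{1/2-1/(2k)}n^{1+1/k}+fn)$ edges that tolerate $f$ vertex failures, closing the gap for even $k$.
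\end{abstract}

\textsc{MSC classes}: 05C35, 05C12, 68R10

\section*{Introduction}
Let $G$ be a simple $n$-vertex graph with nonnegative edge weights $w$. A \emph{$t$-spanner} of $G$ is a subgraph in which no distance grows by more than a factor of $t$. Alth\"ofer, Das, Dobkin, Joseph and Soares \cite{addjs} proved that there is always a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. This is sharp if Erd\H{o}s's girth conjecture holds.

The study of spanners of general graphs that survive failures began with Chechik, Langberg, Peleg and Roditty \cite{clpr}. To tolerate $f$ failed vertices, $O(f^{1-1/k}n^{1+1/k})$ edges suffice \cite{bp}, and under the girth conjecture that many are needed \cite{bdpw}. In this paper we treat two models in which the known bounds do not match.

The first allows far more failures. A subgraph $H$ is a $t$-spanner \emph{tolerating faults of degree $f$} if $H-F$ is a $t$-spanner of $G-F$ whenever $F\subset E(G)$ has at most $f$ edges at each vertex. Bodwin, Haeupler and Parter \cite{bhp} introduced this notion, and for $t=2k-1$ they proved the bound
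\[
  C_k f^{1-1/k}n^{1+1/k},
\]
where $C_k$ grows at least exponentially with $k$. Bodwin and Lopez \cite{bl} recently proved the lower bound $\Omega(f^{1-1/k}n^{1+1/k})$ unconditionally, which leaves the factor $C_k$ as the remaining gap. Because of this factor, no choice of $k$ brings the upper bound down to $n\log^{O(1)}n$, even for $f=1$. In contrast, $O(fn\log n)$ edges suffice to preserve connectivity \cite{pt}. Constructions based on expanders and routers \cite{bhp,cp} have larger stretch.

The second model allows shortcuts. Let $H$ be any graph on $V(G)$. For $F\subset V(G)$, obtain $H^F$ from $H-F$ by giving each edge $xy$ the weight $\dist_{G-F}(x,y)$. Then $H$ is a \emph{$t$-emulator tolerating $f$ vertex faults} if
\[
  \dist_{H^F}(x,y)\leq t\cdot \dist_{G-F}(x,y)
\]
whenever $\abs{F}\leq f$ and $x,y\notin F$. Bodwin, Dinitz and Nazari \cite{bdn} introduced this notion. For fixed $k$ and $t=2k-1$ they proved, up to powers of $\log n$, the upper bounds
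\[
  f^{1/2-1/(2k)}n^{1+1/k}+fn\quad\text{for odd }k,\qquad
  f^{1/2}n^{1+1/k}+fn\quad\text{for even }k.
\]
They showed that the second is sharp for $k=2$. For every $k\geq 3$ their lower bound, which assumes the girth conjecture, is the first expression. So the exponent of $f$ was undetermined for even $k\geq 4$.

We remove the exponential factor in the first problem, and the parity gap in the second.
\begin{maintheorem}
Let $G$ be a weighted graph on $n\geq 2$ vertices, and let $k,f$ be positive integers.
\begin{enumerate}[label=\Roman*)]
\item $G$ has a $(2k-1)$-spanner tolerating faults of degree $f$ with at most
\[
  18k^2f^{1-1/k}n^{1+1/k}
\]
edges.
\item If $k\geq 3$, then $G$ has a $(2k-1)$-emulator tolerating $f$ vertex faults with
\[
  O_k\bigl((f+\log n)^{1/2-1/(2k)}n^{1+1/k}+fn\bigr)
\]
edges.
\end{enumerate}
\end{maintheorem}
In particular, $O(fn\log^2 n)$ edges give stretch $O(\log n)$ against faults of degree $f$. The spanner in part I is found deterministically, with $O(n)$ arithmetic operations per edge once the edges are sorted. For odd $k$ and $f\geq \log n$, part II removes the logarithmic factors from the bound in \cite{bdn}.

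Some questions remain. We do not know whether $k^2$ in part I can be lowered to $k$. It cannot be lowered to $o(k)$: for $f=1$ every edge of the $k$-dimensional hypercube is needed, since all the edges parallel to it may fail. Part II matches the lower bound up to a constant only for $f=\Omega(\log n)$, and that lower bound rests on the girth conjecture, which is open for every even $k\geq 4$.

\paragraph{Proof method and organization of the paper}
We take our method from the work of Bukh and Jiang \cite{bj} on graphs without a $2k$-cycle. There one explores the graph level by level. If a level grows too slowly, then its vertices have large backward degree, and the many ways of returning to the root produce the forbidden cycle. Comparing two levels at a time, as Pikhurko \cite{pikhurko} did, bounds each backward degree by $O(k)$. Bukh and Jiang modify the search to control the maximum degree, and compare three levels. They show that, after passing to a subgraph of large minimum degree, even the \emph{product} of two consecutive backward degrees is $O(k)$.

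For us the many ways of returning to the root are detours, too numerous for the faults to destroy. We examine the edges in order of weight, and keep an edge only if it leads mostly to unexplored territory. The other edges have detours, and the kept edges make the levels grow.

In part I it is enough to compare two levels, provided that the degrees are controlled and the size of a level is measured by entropy. The ranks that we use resemble the clusterings of \cite{bs,parter}, and entropy serves as a potential much as in \cite{kkov}.

In part II we need three levels. Two consecutive steps cost a factor of about $f$ together, but for even $k$ one step is left over, and it might cost $f$ on its own. We show that the product of two consecutive backward degrees is typically $O(f+\log n)$, so that the leftover step can be made to cost only the square root of this. Walks of alternating weights come from Bodwin, Dinitz and Robelle \cite{bdr}. Random shortcuts, and the restriction to walks whose ends are not joined too often, come from \cite{bdn}.

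We prove the following two statements about single edges.
\begin{theorem}\label{thm:spanner}
Suppose $D$ is a positive integer with $D^k>(17kf)^{k-1}n$. Then $G$ has a subgraph $H$ with at most $kDn$ edges and the following property. If $F\subset E(G)$ has at most $f$ edges at each vertex, then the ends of each edge $uv$ of $G-F$ are joined in $H-F$ by a walk of at most $2k-1$ edges, each of weight at most $w(uv)$.
\end{theorem}
\begin{theorem}\label{thm:emulator}
Let $k\geq 3$, and put
\[
  \eps=\frac{(12k)^{-k}}{8k^2},\qquad T=4f+\lceil 24\log n\rceil,\qquad K=4kT.
\]
Suppose $d$ is a multiple of $12k$ such that
\begin{equation}\label{eq:d}
  d\geq 4k^3f/\eps\qquad\text{and}\qquad d^k\geq 10^5K^{(k-1)/2}n/\eps.
\end{equation}
Then there is a graph $H$ on $V(G)$ with at most $9knd/\eps$ edges such that $\dist_{H^F}(u,v)\leq(2k-1)w(uv)$ for every set $F$ of at most $f$ vertices and every edge $uv$ of $G-F$.
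\end{theorem}
To deduce the Main Theorem, apply these to each edge of a shortest path in $G-F$, with the least admissible $D$ and $d$. Note that this $D$ is at most $18kf^{1-1/k}n^{1/k}$.

We prove Theorem~\ref{thm:spanner} in Section~\ref{sec:degree}. Section~\ref{sec:explore} describes the exploration that builds the emulator. Section~\ref{sec:zigzag} contains the three-level argument, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:emulator}.

Throughout, we fix an ordering of $E(G)$ by nondecreasing weight. The words \emph{lighter} and \emph{heavier}, and the notation $e<e'$, refer to this ordering. Logarithms are natural.

\section{Faults of bounded degree}\label{sec:degree}
Each vertex $u$ has a \emph{rank} $r(u)$, initially $0$, and lists $N_0(u),N_1(u),\dotsc$ of neighbors, initially empty. At all times, $N_j(u)$ has exactly $D$ elements for $j<r(u)$, the list $N_{r(u)}(u)$ has fewer than $D$, and every vertex of $N_j(u)$ has rank at least $j$.

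The \emph{levels} of $u$ are vectors indexed by $V(G)$. The level $\mu_u^0$ is the indicator vector of $u$, and
\[
  \mu_u^{j+1}=\frac1D\sum_{v\in N_j(u)}\mu_v^j\qquad\text{for }0\leq j\leq r(u).
\]
Thus $\mu_u^0,\dotsc,\mu_u^{r(u)}$ are probability vectors that will not change again. The level $\mu_u^{r(u)+1}$ is under construction, and has total mass less than $1$.

We start with an empty $H$, and examine the edges from lightest to heaviest. Let $uv$ be the current edge, with the ends named so that $r(u)\leq r(v)$, and put $j=r(u)$.
\begin{enumerate}
\item We \emph{accept} $uv$ if
\begin{equation}\label{eq:overlap}
  \sum_x\min\bigl(\mu_u^{j+1}(x),\mu_v^j(x)\bigr)\leq \frac{2kf}{D},
\end{equation}
and \emph{reject} it otherwise.
\item If $uv$ is accepted, we add it to $H$ and append $v$ to $N_j(u)$. If this list now has $D$ elements, we increase $r(u)$ by one.
\end{enumerate}

\paragraph{Growth of the levels}
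For a nonnegative vector $\sigma$ let $\Phi(\sigma)=-\sum_x\sigma(x)\log\sigma(x)$.
\begin{lemma}\label{lem:growth}
If $1\leq j\leq r(u)$, then $\Phi(\mu_u^j)\geq \log D+(j-1)\log\frac{D}{17kf}$.
\end{lemma}
\begin{proof}
The vector $\mu_u^1$ is uniform on $D$ vertices, which gives the case $j=1$.

Consider the moment when $v$ is appended to $N_j(u)$. Write $\mu=\mu_v^j$, and let $\sigma$ and $\sigma'=\sigma+\mu/D$ be the old and the new values of $\mu_u^{j+1}$. Choose $x$ at random according to $\mu$, and put $t=\sigma'(x)/\mu(x)$. Since $-a\log a$ is concave with derivative $-\log a-1$,
\[
  \Phi(\sigma')-\Phi(\sigma)\geq\frac1D\sum_{y:\,\mu(y)>0}\mu(y)\bigl(-\log\sigma'(y)-1\bigr)
  =\frac1D\bigl(\Phi(\mu)-\mathbb{E}\log t-1\bigr).
\]
By \eqref{eq:overlap} we have $\mathbb{E}\min(t,1)\leq(2kf+1)/D\leq 3kf/D$. As $\sigma'$ has mass at most $1$, we have $\mathbb{E}t\leq1$, and so $\mathbb{E}\max(t,1)\leq 2$. Jensen's inequality gives
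\[
  \mathbb{E}\log t=\mathbb{E}\log\min(t,1)+\mathbb{E}\log\max(t,1)\leq\log\frac{6kf}{D}.
\]
Since $6e<17$, it follows that $\Phi(\sigma')-\Phi(\sigma)\geq\frac1D\bigl(\Phi(\mu)+\log\frac{D}{17kf}\bigr)$. Summing over the $D$ elements of a complete list $N_j(u)$, we obtain
\[
  \Phi(\mu_u^{j+1})\geq\min_{v\in N_j(u)}\Phi(\mu_v^j)+\log\frac{D}{17kf},
\]
and the lemma follows by induction on $j$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:spanner}:}
A probability vector on $V(G)$ has entropy at most $\log n$. By Lemma~\ref{lem:growth} and the assumption on $D$, no vertex reaches rank $k$. So the lists of a vertex have at most $kD$ entries in total, and $H$ has at most $kDn$ edges.

It remains to find a detour for a rejected edge $uv$. Consider the moment of rejection, with $j=r(u)\leq k-1$. Call a walk $x_0x_1\dotsb x_\ell$ a \emph{route} if $x_{i+1}\in N_{\ell-1-i}(x_i)$ for all $i<\ell$, and give it mass $D^{-\ell}$. Then $\mu_v^j(x)$ is the mass of the routes of length $j$ from $v$ to $x$, and $\mu_u^{j+1}(x)$ is the mass of the routes of length $j+1$ from $u$ to $x$. All these routes use edges of $H$ that are lighter than $uv$.

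At most $fD^{\ell-1}$ routes of length $\ell$ from a given vertex have their $i$th edge in $F$. So among the routes in our two families, those that meet $F$ have total mass at most $(2j+1)f/D$.

Suppose that no vertex $x$ is reached in both families by routes avoiding $F$. Then $\min(\mu_u^{j+1}(x),\mu_v^j(x))$ is at most the mass of the routes that end at $x$ and meet $F$. Summing over $x$ shows that \eqref{eq:overlap} holds, although $uv$ was rejected. Hence such an $x$ exists, and the two routes to it form the required walk, of length $2j+1\leq 2k-1$.\qed

\medskip
\textit{Remark.} Vertices may be allowed to fail as well, as in \cite{pt}, provided that each surviving vertex loses at most $f$ edges. The proof is the same, with the routes counted according to their first lost edge.

\section{Graph exploration}\label{sec:explore}
From now on we use the notation of Theorem~\ref{thm:emulator}. We again examine the edges from lightest to heaviest, accepting some and rejecting the rest.

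To bound the maximum degree, we store the accepted edges in an auxiliary graph $\Gamma$. Its vertices, called \emph{nodes}, are copies of vertices of $G$. Each vertex has one \emph{active} copy at any time. The edge under examination is regarded as joining the active copies of its ends, and it is added to $\Gamma$ there if it is accepted. When a node reaches degree $d$, a new copy becomes active in its place.

So $\Gamma$ has maximum degree at most $d$, and the neighbors of a node are copies of distinct vertices. When $\Gamma$ has $m$ edges, it has at most $n+2m/d$ nodes and at most $2md^{j-1}$ walks of length $j$. Walks and pairs of nodes are always ordered.

\paragraph{Good walks}
Put
\[
  \gamma=(48k)^{-2},\qquad L=\lceil 2\sqrt K/\gamma\rceil,\qquad M_1=1,\quad M_2=L,\quad M_{j+2}=KM_j.
\]
If $a,b\geq1$ are not both even, then
\begin{equation}\label{eq:M}
  M_{a+b+1}=KM_aM_b.
\end{equation}
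Certain walks in $\Gamma$ of length at most $k$ will be declared \emph{good}. This is decided once and for all when the heaviest edge of the walk is accepted.

Every walk of length $1$ is good. A walk $xyz$ with $x\neq z$ is good if $x$ and $z$ had fewer than $L$ common neighbors just before its heavier edge was accepted. For $3\leq j\leq k$, call a pair of nodes $(s,t)$ \emph{$j$-full} if there are at least $M_j/2$ good walks of length $j$ from $s$ to $t$. An edge $e$ is examined as follows.
\begin{enumerate}
\item A \emph{candidate} of $e$ is a walk $QeR$ of length $j\leq k$, where $e$ is traversed in either direction, and $Q$ and $R$ are good walks in the current $\Gamma$ whose lengths are positive and not both even. The candidate is \emph{stale} if its ends form a $j$-full pair.
\item If, for some $j$, the edge $e$ has at least $\eps d^{j-1}$ stale candidates of length $j$, we reject it.
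\item Otherwise we accept $e$, and declare good all its candidates that are not stale.
\end{enumerate}

\begin{lemma}\label{lem:mult}
Let $s,t$ be nodes. For $1\leq j\leq k$ there are at most $M_j$ good walks of length $j$ from $s$ to $t$. For $3\leq j\leq k$, each edge has at most $2kM_j/K$ candidates of length $j$ from $s$ to $t$.
\end{lemma}
\begin{proof}
The case $j=1$ is trivial. The case $j=2$ holds because a new edge gives two distinct nodes at most one new common neighbor.

Let $j\geq3$. A candidate from $s$ to $t$ is determined by the direction of $e$, the length of $Q$, and the walks $Q$ and $R$. By induction and \eqref{eq:M}, there are at most $2kM_j/K\leq M_j/2$ candidates. They are declared good only if there were fewer than $M_j/2$ good walks from $s$ to $t$ before. So the number of good walks never exceeds $M_j$.
\end{proof}

\paragraph{Shortcuts}
The exploration is deterministic. Once it has ended, we add random edges to take care of the rejected ones.
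\begin{lemma}\label{lem:shortcuts}
Suppose the exploration accepts $m$ edges in all. Then one can add at most $8km/\eps$ pairs of vertices to them so that the resulting graph $H$ satisfies $\dist_{H^F}(u,v)\leq(2k-1)w(uv)$ whenever $\abs F\leq f$ and $uv$ is an edge of $G-F$.
\end{lemma}
\begin{proof}
We perform $T$ independent rounds. In each round, and for each $3\leq j\leq k$, we select every $j$-full pair independently with probability
\[
  p_j=\min\Bigl(1,\frac{4kM_j}{\eps Kd^{j-1}}\Bigr).
\]
For each selected pair of nodes we join the corresponding vertices in $H$, if they are distinct. There are at most $4md^{j-1}/M_j$ pairs that are $j$-full. So the expected number of selections is at most $16k^2Tm/(\eps K)=4km/\eps$, and with probability at least $1/2$ there are at most $8km/\eps$ of them.

Let $e=uv$ be a rejected edge, and fix $j$ for which it had at least $\eps d^{j-1}$ stale candidates. Their ends are still $j$-full at the end of the exploration. Let $X\subset V(G)\setminus\{u,v\}$ have at most $kf$ elements. We count the candidates that visit a copy of a vertex of $X$ by choosing the direction and position of $e$ and the position of the visit, and then building the walk outwards from $e$. By \eqref{eq:d}, there are at most
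\[
  2k^2\abs Xd^{j-2}\leq\tfrac12\eps d^{j-1}
\]
of them. By Lemma~\ref{lem:mult}, the stale candidates that avoid $X$ have at least $\eps Kd^{j-1}/(4kM_j)$ distinct pairs of ends. In any given round, one of these pairs is selected with probability at least $1/2$.

Go through the rounds in order, collecting at most one stale candidate in each. Let $X$ be the set of vertices, other than $u$ and $v$, visited by the candidates collected so far. If some stale candidate avoids $X$ and its ends are selected in the current round, collect it. While at most $f$ candidates have been collected, we have $\abs X\leq kf$. As $f\leq T/4$, Hoeffding's inequality shows that we fail to collect $f+1$ candidates with probability at most $\exp(-T/8)\leq n^{-3}$. So with probability at least $3/4$ we succeed for every rejected edge. Fix an outcome in which this happens and there are at most $8km/\eps$ selections.

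Now let $\abs F\leq f$, and let $e=uv$ be an edge of $G-F$. If $e$ was accepted, there is nothing to prove. Otherwise one of its $f+1$ collected candidates avoids $F$, since no two share a vertex other than $u$ and $v$. View this candidate $QeR$ as a walk in $G-F$, from $s$ to $t$, say. It has weight at most $jw(e)$. So either $s=t$, or $st$ is an edge of $H^F$ of weight at most $jw(e)$. The $j-1$ edges of $Q$ and $R$ belong to $H^F$, and each has weight at most $w(e)$ there. Together with $st$ they join $u$ to $v$ by a walk of weight at most $(2j-1)w(e)$.
\end{proof}

\section{Zigzags}\label{sec:zigzag}
Suppose that at some moment $\Gamma$ has exactly $m=nd$ edges. In this section $\Gamma$ denotes the graph at that moment. It has at most $3n$ nodes. Call a walk in $\Gamma$ \emph{stale} if it was a stale candidate of its heaviest edge. Since the edges of $\Gamma$ were accepted,
\begin{equation}\label{eq:stale}
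  \text{there are at most $\eps md^{j-1}$ stale walks of length $j$.}
\end{equation}

A walk $e_1e_2\dotsb e_j$ of odd length is a \emph{zigzag} if
\[
  e_1<e_2>e_3<\dotsb<e_{j-1}>e_j.
\]
In particular, every walk of length $1$ is a zigzag. A walk $e_1e_2\dotsb e_j$ of even length is a \emph{zigzag} if $e_1<e_2$, the walk $e_1e_2$ is good, and $e_2\dotsb e_j$ is a zigzag.

\begin{lemma}\label{lem:zigzaggood}
A zigzag of length at most $k$ that has no repeated edge and no stale subwalk is good.
\end{lemma}
\begin{proof}
We use induction on the length. For lengths $1$ and $2$ the claim holds by definition. Write a longer zigzag as $QeR$, where $e$ is its heaviest edge. The edge $e$ is neither first nor last, and it is heavier than both edges next to it. Hence $Q$ and $R$ are zigzags, and $R$ has odd length. They are good by induction, and they were declared so before $e$ was examined. Thus $QeR$ was a candidate of $e$. As it is not stale, it is good.
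\end{proof}

\paragraph{Extending walks}
Let $h=d/(12k)$ and $\Gamma_0=\Gamma$. Obtain $\Gamma_{i+1}$ from $\Gamma_i$ by deleting, simultaneously at every node, the $h$ lightest and the $h$ heaviest edges of $\Gamma_i$ at that node (all of them if there are at most $2h$). Each step deletes at most $6hn=m/(2k)$ edges, so $\Gamma_k$ has at least $m/2$ edges. By construction,
\begin{equation}\label{eq:extend}
  \parbox{0.8\textwidth}{each edge of $\Gamma_{i+1}$ meets, at each of its ends, at least $h$ lighter and at least $h$ heavier edges of $\Gamma_i$.}
\end{equation}
This produces many zigzags of odd length. For even length we also need many good walks of length $2$ to start from.

\paragraph{Three consecutive levels}
Let $\codeg(x,z)$ be the number of common neighbors of $x$ and $z$ in $\Gamma$. Call a pair of distinct nodes \emph{rich} if $\codeg(x,z)>L$. If the pair is not rich, then every walk $xyz$ is good.

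Think of a walk $x_0x_1x_2x_3$ as passing through three consecutive levels above the root $x_0$. Then $\codeg(x_0,x_2)$ and $\codeg(x_1,x_3)$ play the role of the two backward degrees in the trilayered graphs of \cite{bj}. The next lemma says that they are seldom both large.

\begin{lemma}\label{lem:three}
There are at most $mh^2/4$ good walks $x_0x_1x_2x_3$ for which both $(x_0,x_2)$ and $(x_1,x_3)$ are rich.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of these walks, and suppose $\abs{\mathcal F}>mh^2/4$. We first pass to a subfamily of large minimum degree. Apply the following operations for as long as possible.
\begin{enumerate}
\item If the number of remaining walks with given $x_0,x_2,x_3$ is positive but less than $\gamma\codeg(x_0,x_2)$, delete these walks.
\item If the number of remaining walks with given $x_0,x_1,x_3$ is positive but less than $\gamma\codeg(x_1,x_3)$, delete these walks.
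\end{enumerate}
The first operation is applied to each triple at most once. The sum of $\codeg(x_0,x_2)$ over all triples in which $x_2x_3$ is an edge counts walks of length $3$, and so is at most $2md^2$. The same holds for the second operation. In total we delete at most $4\gamma md^2=mh^2/4$ walks, so some walk $x_0x_1x_2x_3$ remains.

Since $(x_0,x_2)$ is rich, there are at least $\gamma L$ nodes $x_1'$ for which $x_0x_1'x_2x_3$ remains. For each of them the pair $(x_1',x_3)$ is rich, so there are at least $\gamma L$ nodes $x_2'$ for which $x_0x_1'x_2'x_3$ remains. We have found at least $(\gamma L)^2\geq 4K>M_3$ good walks from $x_0$ to $x_3$, contrary to Lemma~\ref{lem:mult}.
\end{proof}

\begin{lemma}\label{lem:many}
The graph $\Gamma$ contains at least $mh^k/(4d)$ zigzags of length $k$.
\end{lemma}
\begin{proof}
If $k$ is odd, start with an edge of $\Gamma_k$ traversed in either direction, and apply \eqref{eq:extend} $k-1$ times. This gives at least $mh^{k-1}$ zigzags, which is enough.

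Let $k$ be even. Consider the zigzags $x_0x_1x_2x_3$ whose middle edge is in $\Gamma_k$. By \eqref{eq:extend} there are at least $mh^2$ of them. Each was a candidate of its middle edge, so it is either good or stale. By \eqref{eq:stale}, at most $\eps md^2\leq mh^2/4$ are stale. By Lemma~\ref{lem:three}, at least $mh^2/2$ of these zigzags therefore have $(x_0,x_2)$ or $(x_1,x_3)$ not rich. Reversing a zigzag exchanges the two cases, so for at least $mh^2/4$ of them the pair $(x_0,x_2)$ is not rich.

Dropping $x_3$, we obtain at least $mh^2/(4d)$ good walks $e_1e_2$ with $e_1<e_2$ and $e_2\in\Gamma_k$. By \eqref{eq:extend}, each extends to at least $h^{k-2}$ zigzags of length $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:emulator}}\label{sec:final}
By Lemma~\ref{lem:shortcuts}, it suffices to show that the exploration accepts fewer than $nd$ edges. Suppose otherwise, and consider $\Gamma$ at the moment when it has $m=nd$ edges.

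By Lemma~\ref{lem:many} and the choice of $\eps$, there are at least
\[
  \frac{mh^k}{4d}=2k^2\eps md^{k-1}
\]
zigzags of length $k$. We discard those to which Lemma~\ref{lem:zigzaggood} does not apply.

There are at most $k^2/2$ choices for the length and position of a subwalk. So \eqref{eq:stale} and the bound on the maximum degree show that at most $\frac12k^2\eps md^{k-1}$ walks of length $k$ have a stale subwalk. The number of walks of length $k$ with a repeated edge is at most
\[
  \binom k2\cdot 2md^{k-2}\leq\eps md^{k-1},
\]
by \eqref{eq:d}. At least $k^2\eps md^{k-1}=k^2\eps nd^k$ zigzags are left, and all of them are good.

On the other hand, Lemma~\ref{lem:mult} allows at most $(3n)^2M_k$ good walks of length $k$. Since $L\leq 3(48k)^2\sqrt K$, we have
\[
  M_k\leq 3(48k)^2K^{(k-1)/2}
\]
for either parity of $k$. Comparing the two counts gives
\[
  d^k\leq 27\cdot 48^2\,K^{(k-1)/2}n/\eps<10^5K^{(k-1)/2}n/\eps,
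\]
which contradicts \eqref{eq:d}.\qed

\end{document}
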